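\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}

\begin{document}

\title[A short proof of fractional semiconcavity]{A short proof of optimal fractional semiconcavity \\ for Hamilton--Jacobi equations \\ with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hamilton--Jacobi equations, Neumann boundary conditions, Semiconcavity, Skorokhod problem}
\subjclass[2020]{35F21, 49L25, 35B65}

\begin{abstract}
Mitake and Ni proved that solutions of convex Hamilton--Jacobi equations with Neumann boundary conditions satisfy a semiconcavity estimate with the sharp power $3/2$ wherever the Neumann datum is nonnegative, provided that the Hamiltonian splits into tangential and normal parts on the boundary. We give a short proof of this theorem. The splitting implies that projecting a curve onto the domain raises its running cost, at almost every time, by at most a multiple of its distance from the domain. The estimate then follows from the usual symmetric perturbation of a minimizer and Taylor's formula. Sharpness is shown by the stationary classical solution $(1-|x|^2)^{3/2}$ in the unit ball.
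\end{abstract}

\maketitle

\section{Introduction}

Semiconcavity is the basic second-order property of viscosity solutions to convex Hamilton--Jacobi equations. In the whole space it has a well-known short proof: one moves an optimal trajectory in two opposite directions and adds the two costs, so that the first-order terms cancel, cf.\ \cite{CS}. In a domain the moved trajectories may cross the boundary, and the estimate with a linear modulus is false in general.

For state constraints, Cannarsa, Capuani and Cardaliaguet \cite{CCC1} found that an estimate with the power $\frac32$ survives; see also \cite{CCMW}, and \cite{Han} for conditions under which the modulus remains linear. Their proof rests on the maximum principle and the $C^{1,1}$-regularity of minimizers from \cite{CCC2}. The Neumann problem, whose minimizers can have corners, was treated by Mitake and Ni \cite{MN}. The purpose of this paper is to show that their theorem follows from the whole-space argument together with one inequality for the Lagrangian on the boundary.

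\medskip

The problem under consideration is
\begin{equation}\label{eq:N}
\begin{cases}
u_t+H(x,Du)=0 &\text{in }\Omega\times(0,\infty),\\
Du\cdot\nu(x)=g(x) &\text{on }\pl\Omega\times(0,\infty),\\
u(\cdot,0)=u_0 &\text{on }\ol\Omega.
\end{cases}
\end{equation}
As in \cite{MN}, the connected open set $\Omega\subset\R^n$ is a bounded domain, an exterior domain, or a periodic half-space type domain. Its boundary is of class $C^2$, with outward unit normal $\nu$. The standing assumptions are the following.
\begin{itemize}
\item[(A1)] $H\in C^2(\R^n\times\R^n)$ is superlinear in $p$ uniformly in $x$, the norm $\|H\|_{C^2(\R^n\times B(0,R))}$ is finite for every $R>0$, and $\alpha_0^{-1}I_n\le D^2_{pp}H\le\alpha_0I_n$ for some $\alpha_0\ge1$.
\item[(A2)] $g,u_0:\R^n\to\R$ are Lipschitz continuous, and $g$ is bounded.
\end{itemize}
Let $L(x,v):=\sup_{p\in\R^n}\{p\cdot v-H(x,p)\}$. By (A1) and Legendre duality, $L$ is of class $C^2$, is superlinear in $v$ uniformly in $x$, and
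\begin{equation}\label{eq:L}
\begin{gathered}
L\ \text{is bounded and Lipschitz on }\R^n\times B(0,R)\text{ for every }R>0,\\
0\le D^2_{vv}L\le\alpha_0I_n.
\end{gathered}
\end{equation}

Both the equation and the boundary condition are understood in the viscosity sense. Thus, if a $C^1$ function $\varphi$ touches $u$ from above at a point of $\pl\Omega\times(0,\infty)$, then at least one of $\varphi_t+H(x,D\varphi)$ and $D\varphi\cdot\nu-g$ is nonpositive there; if it touches from below, at least one is nonnegative. By \emph{the solution} of \eqref{eq:N} we mean the unique viscosity solution that grows at most linearly in $x$, locally uniformly in $t$. For well-posedness, see \cite{I11,I13} and the references in \cite[Section 1]{MN}.

\medskip

For $z\in\pl\Omega$ and $a\in\R^n$, write $a_\nu:=(a\cdot\nu(z))\nu(z)$ and $a_\tau:=a-a_\nu$. The structural assumption of \cite{MN} reads as follows.
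\begin{itemize}
\item[(A3)] There are $H_1,H_2\in C^2(\R^n\times\R^n)$ such that, for all $(z,p)\in\pl\Omega\times\R^n$,
\begin{gather*}
H(z,p)=H_1(z,p_\tau)+H_2(z,p_\nu),\qquad D_pH_2(z,0)\cdot\nu(z)=0,\\
H_1(z,p)=H_1(z,p_\tau),\qquad H_2(z,p)=H_2(z,p_\nu).
\end{gather*}
\end{itemize}
With $\Omega_+:=\{x\in\ol\Omega\mid g(x)\ge0\}$, the theorem we prove is the following.

\begin{thm}[{Mitake--Ni \cite[Theorem 1.1]{MN}}]\label{thm:main}
Assume {\rm(A1)--(A3)}, and let $u$ be the solution of \eqref{eq:N}. Given $\ep>0$, there is $C>0$, depending only on $\ep$, $\|Du_0\|_{L^\infty(\R^n)}$, $\|g\|_{\Lip(\R^n)}$, $H$ and $\Omega$, such that
\begin{equation}\label{eq:main}
u(x+h,t+\sigma)+u(x-h,t-\sigma)-2u(x,t)\le C(|h|+\sigma)^{\frac32}
\end{equation}
whenever $x\in\Omega_+$, $x\pm h\in\ol\Omega$, $t\ge\ep$ and $0\le\sigma\le t$. The power $\frac32$ cannot be replaced by a larger one.
\end{thm}

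We start from the optimal control description of $u$ due to Ishii. For $x\in\ol\Omega$, let $\SP(x)$ be the set of solutions of the Skorokhod problem issuing from $x$. These are the triples $(\eta,v,l)$, with $\eta:[0,\infty)\to\ol\Omega$ locally absolutely continuous and $v,l$ locally integrable, such that $\eta(0)=x$ and, almost everywhere,
\[
\dot\eta+l\,\nu(\eta)=v,\qquad l\ge0,\qquad l=0\ \text{ if }\ \eta\in\Omega.
\]
We use two standard facts, valid under (A1) and (A2) with a constant $C_0$ depending only on $\|Du_0\|_{L^\infty(\R^n)}$, $\|g\|_{L^\infty(\R^n)}$, $H$ and $\Omega$.
\begin{itemize}
\item[(F1)] For $x\in\ol\Omega$ and $0<r\le t$,
\begin{equation}\label{eq:dpp}
u(x,t)=\min_{(\eta,v,l)\in\SP(x)}\Big\{\int_0^r\big(L(\eta,-v)+g(\eta)l\big)\,ds+u(\eta(r),t-r)\Big\},
\end{equation}
and there is a minimizer with $|\dot\eta|\le C_0$ a.e.\ in $(0,r)$.
\item[(F2)] $|u(x,t)-u(y,s)|\le C_0(|x-y|+|t-s|)$ for $x,y\in\ol\Omega$ and $t,s\ge0$.
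\end{itemize}
See \cite[Theorems 5.1 and 7.2]{I11}, \cite[Theorem 3.3]{I13} and \cite[Propositions 3.1 and 3.2]{MN1}. The arguments there are local and apply to the unbounded domains above, as noted in \cite[Section 1]{MN}, where the same facts are taken as known. Remark \ref{rmk:bounds} recalls how the two bounds follow from \eqref{eq:dpp}.

\medskip

The proof in \cite{MN}, the only earlier one we know of, shows that the least reflected action and the least unconstrained action between nearby points differ by $O(r^3)$ in time $r$. It uses Tonelli's theory and the Euler--Lagrange equation to obtain $C^2$ bounds for unconstrained minimizers, bends these minimizers into $\ol\Omega$ in a boundary chart, and concludes with the semiconcavity estimate for the unconstrained action from \cite[Proposition B.3]{CC}.

We need none of these steps, and work only with the Lipschitz minimizer in (F1). Our observation is that, by (A3), deleting the normal component of a velocity at a boundary point never increases $L$. Projection onto $\ol\Omega$ does exactly this to the velocity of a curve lying outside, up to an error proportional to its distance $d_\Omega$ from the domain. Hence competitors may leave $\ol\Omega$ at the price of an extra running cost $Cd_\Omega$. Moving the minimizer symmetrically during a time $r$ then produces three errors:
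\[
\underbrace{r^3}_{\text{reflection}}\ +\ \underbrace{r|h|}_{\text{displacement}}\ +\ \underbrace{(|h|+\sigma)^2/r}_{\text{change of velocity}}.
\]
The choice $r=(|h|+\sigma)^{1/2}$ gives \eqref{eq:main}.

Several ingredients come from earlier work. The projected affine perturbation and this choice of $r$ are those of \cite[proof of Theorem 3.1]{CCC1} and \cite{CCMW}. There the cost of projecting is controlled through the adjoint system, whereas (A3) lets us bound it pointwise. Penalization by $d_\Omega$ is used in \cite{CCC2}, and fractional moduli for Hamiltonians that are merely Lipschitz in $x$ go back to \cite{S}. A form of Lemma \ref{lem:normal}, and its use to discard the reflection in Step 1 below, are in the proof of \cite[Lemma 3.3]{MN}. The new point is that the same inequality also pays for the projection.

\bigskip
\noindent\textbf{Notation.}
We write $\|g\|_{\Lip(\R^n)}:=\|g\|_{L^\infty(\R^n)}+\|Dg\|_{L^\infty(\R^n)}$, and $B(x,R)$ for the open ball with center $x$ and radius $R$. The distance to a set $K$ is $d_K$, and $b:=d_\Omega-d_{\R^n\setminus\Omega}$ is the signed distance to $\pl\Omega$. The constant $C$ may change from line to line. Unless stated otherwise, it depends only on the quantities listed in Theorem \ref{thm:main}.

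\bigskip
\noindent\textbf{Organization.}
The estimate \eqref{eq:main} is proved in Section \ref{sec:proof}, and its sharpness in Section \ref{sec:ex}.

\section{Fractional semiconcavity by projection}\label{sec:proof}

We begin with the only consequence of (A3) that we need.

\begin{lemma}\label{lem:normal}
Assume {\rm(A1)} and {\rm(A3)}. For all $z\in\pl\Omega$ and $w\in\R^n$,
\[
L(z,w)\ge L(z,w_\tau)+\frac{|w_\nu|^2}{2\alpha_0}.
\]
\end{lemma}

\begin{proof}
Fix $p\in\R^n$. The function $\lambda\mapsto H(z,p_\tau+\lambda\nu(z))$ has zero derivative at $\lambda=0$ by (A3), and its second derivative lies in $[0,\alpha_0]$ by (A1). Hence $q:=p_\tau+w_\nu/\alpha_0$ satisfies
\[
H(z,q)\le H(z,p_\tau)+\frac{|w_\nu|^2}{2\alpha_0}\le H(z,p)+\frac{|w_\nu|^2}{2\alpha_0}.
\]
Therefore
\[
L(z,w)\ge q\cdot w-H(z,q)\ge p\cdot w_\tau-H(z,p)+\frac{|w_\nu|^2}{2\alpha_0},
\]
and we take the supremum over $p$.
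\end{proof}

The $C^2$ hypersurface $\pl\Omega$ is compact, or compact modulo its periods, so it has a uniform tubular neighborhood \cite[Section 14.6]{GT}. That is, there is $\rho>0$ such that $b$ is $C^2$ with bounded Hessian on $\{|b|<\rho\}$, and for $y$ in this set,
\begin{equation}\label{eq:tube}
z:=y-b(y)Db(y)\in\pl\Omega,\qquad Db(y)=\nu(z).
\end{equation}

\begin{lemma}\label{lem:proj}
Assume {\rm(A1)--(A3)}. Let $\gamma:[0,T]\to\R^n$ be an $M$-Lipschitz curve with $\gamma(0),\gamma(T)\in\ol\Omega$ and $d_\Omega(\gamma)<\rho$ on $[0,T]$. Then, for all $t\ge0$,
\[
u(\gamma(0),t+T)\le u(\gamma(T),t)+\int_0^T\big(L(\gamma,-\dot\gamma)+Cd_\Omega(\gamma)\big)\,ds,
\]
where $C$ depends only on $M$, $H$ and $\Omega$.
\end{lemma}

\begin{proof}
Let $\xi:=\gamma-d_\Omega(\gamma)Db(\gamma)$ be the projection of $\gamma$ onto $\ol\Omega$, the last term being zero when $\gamma\in\ol\Omega$. It is a Lipschitz curve in $\ol\Omega$ with the same endpoints as $\gamma$. Keeping it constant after time $T$, we have $(\xi,\dot\xi,0)\in\SP(\gamma(0))$. By \eqref{eq:dpp}, it suffices to show that
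\[
L(\xi,-\dot\xi)\le L(\gamma,-\dot\gamma)+Cd_\Omega(\gamma)\quad\text{a.e.\ in }(0,T).
\]
On the set of times where $\gamma\in\ol\Omega$, the two curves coincide, and hence so do their derivatives almost everywhere. On the complementary open set, $d_\Omega(\gamma)=b(\gamma)$ and $\xi\in\pl\Omega$. There the chain rule and \eqref{eq:tube} give
\[
\dot\xi=\dot\gamma_\tau-d_\Omega(\gamma)D^2b(\gamma)\dot\gamma\quad\text{a.e.},
\]
with the tangential component taken at $\xi$. Since also $|\xi-\gamma|=d_\Omega(\gamma)$, the Lipschitz bound in \eqref{eq:L} and Lemma \ref{lem:normal} yield
\begin{align*}
L(\xi,-\dot\xi)&\le L(\xi,-\dot\gamma_\tau)+Cd_\Omega(\gamma)\\
&\le L(\xi,-\dot\gamma)+Cd_\Omega(\gamma)\le L(\gamma,-\dot\gamma)+Cd_\Omega(\gamma).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the estimate in Theorem {\rm\ref{thm:main}}]
Set $r:=(|h|+\sigma)^{1/2}$ and $r_0:=\min(\ep,\rho,\frac12)$. We must bound the left-hand side of \eqref{eq:main} by $Cr^3$. By (F2) it is at most $2C_0r^2$, which settles the cases $r=0$ and $r\ge r_0$. Assume $0<r<r_0$, and let $(\eta,v,l)$ be a minimizer of \eqref{eq:dpp} with $|\dot\eta|\le C_0$.

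\smallskip
\noindent\emph{Step 1. Discarding the reflection.}
Since $g(x)\ge0$, we have $g(\eta)\ge-Cr$ on $[0,r]$. At a.e.\ time with $\eta\in\pl\Omega$, the function $b(\eta)\le0$ is differentiable and maximal, so $\dot\eta\cdot\nu(\eta)=0$. Thus $v_\tau=\dot\eta$ and $|v_\nu|=l$, and Lemma \ref{lem:normal} gives
\[
L(\eta,-v)+g(\eta)l\ge L(\eta,-\dot\eta)+\frac{l^2}{2\alpha_0}-Crl\ge L(\eta,-\dot\eta)-Cr^2.
\]
The same holds at a.e.\ time with $\eta\in\Omega$, where $l=0$ and $v=\dot\eta$. Hence
\begin{equation}\label{eq:lower}
u(x,t)\ge u(\eta(r),t-r)+\int_0^rL(\eta,-\dot\eta)\,ds-Cr^3.
\end{equation}

\smallskip
\noindent\emph{Step 2. Moving the minimizer.}
Let $\lambda_\pm:=1\pm\frac\sigma r\in[\frac12,\frac32]$, and define $\gamma_\pm:[0,r\pm\sigma]\to\R^n$ by
\[
\gamma_\pm(\lambda_\pm s):=\eta(s)\pm\Big(1-\frac sr\Big)h\quad\text{for }s\in[0,r].
\]
These curves join $x\pm h$ to $\eta(r)$, are $2(C_0+1)$-Lipschitz, and satisfy
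\[
d_\Omega(\gamma_\pm(\lambda_\pm s))\le|\gamma_\pm(\lambda_\pm s)-\eta(s)|\le|h|\le r^2<\rho.
\]
Apply Lemma \ref{lem:proj} with $t-r$ in place of $t$, and change variables to $s\in[0,r]$. By \eqref{eq:L}, replacing $\gamma_\pm(\lambda_\pm s)$ with $\eta(s)$ in the first argument of $L$ changes the integrand by at most $Cr^2$. With $F(z,w,\lambda):=\lambda L(z,w/\lambda)$, we obtain
\begin{equation}\label{eq:upper}
u(x\pm h,t\pm\sigma)\le u(\eta(r),t-r)+\int_0^rF\Big(\eta,-\dot\eta\pm\frac hr,1\pm\frac\sigma r\Big)\,ds+Cr^3.
\end{equation}

\smallskip
\noindent\emph{Step 3. Adding the costs.}
By \eqref{eq:L}, the Hessian of $F$ in $(w,\lambda)$ is bounded on the convex set $\{|w|\le C_0+1,\ \frac12\le\lambda\le\frac32\}$, uniformly in $z$. Since $(|h|+\sigma)/r=r$, Taylor's formula gives
\[
\sum_\pm F\Big(\eta,-\dot\eta\pm\frac hr,1\pm\frac\sigma r\Big)\le2L(\eta,-\dot\eta)+Cr^2\quad\text{a.e.\ in }(0,r).
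\]
Adding the two inequalities \eqref{eq:upper} and subtracting twice \eqref{eq:lower}, we conclude that
\[
u(x+h,t+\sigma)+u(x-h,t-\sigma)-2u(x,t)\le Cr^3.\qedhere
\]
\end{proof}

\begin{remark}
No second derivative of $L$ involving $x$ enters the proof. On the other hand, we use (A3) for both \eqref{eq:lower} and \eqref{eq:upper}, while \cite{MN} needs it only for the lower bound. Our argument therefore does not replace those of \cite{CCC1} and \cite[Remark 3.1]{MN} for state-constraint problems without (A3).
\end{remark}

\begin{remark}\label{rmk:bounds}
For completeness, we recall why the bounds in (F1) and (F2) follow from \eqref{eq:dpp}, uniformly in time and for all three types of domain. As in Step 1, every triple in $\SP(x)$ satisfies $|\dot\eta|^2+l^2=|v|^2$ a.e. By superlinearity, for each $K\ge0$ there is $C_K$ such that
\begin{equation}\label{eq:coer}
L(\eta,-v)+g(\eta)l\ge K|\dot\eta|-C_K\quad\text{a.e.}
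\end{equation}
Taking $K=\|Du_0\|_{L^\infty(\R^n)}$ for a lower bound and a constant curve for an upper bound, we get $|u(\cdot,s)-u_0|\le Cs$. Then \eqref{eq:dpp} gives $|u(\cdot,t+s)-u(\cdot,t)|\le Cs$. Any $x,y\in\ol\Omega$ are joined in $\ol\Omega$ by a unit speed curve of length $T\le C|x-y|$, whence $u(x,t+T)\le u(y,t)+CT$. This proves (F2) with some constant $C_1$. Along a minimizer, the left-hand side of \eqref{eq:coer} equals $-\frac{d}{ds}u(\eta(s),t-s)\le C_1(|\dot\eta|+1)$ a.e., and $K=C_1+1$ gives the bound on $|\dot\eta|$.
\end{remark}

\section{Optimality of the exponent}\label{sec:ex}

We finish the proof of Theorem \ref{thm:main} with an example that works in every dimension. Take
\[
\Omega:=B(0,1),\quad g:=0,\quad u_0(x):=\max(1-|x|^2,0)^{\frac32},\quad H(x,p):=|p|^2-V(x),
\]
where $V\in C_c^\infty(\R^n)$ equals $9|x|^2(1-|x|^2)$ on $\ol\Omega$. Then $\Omega_+=\ol\Omega$, and (A1)--(A3) hold with $H_2(x,p):=(p\cdot x)^2$ and $H_1:=H-H_2$.

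The function $u(x,t):=u_0(x)$ is of class $C^1$, with $Du=-3(1-|x|^2)^{1/2}x$ on $\ol\Omega$. Thus $u_t+|Du|^2-V=0$ in $\Omega$, and $Du=0$ on $\pl\Omega$. If $\varphi$ touches $u$ from above (resp., below) at a boundary point, then $D\varphi\cdot\nu\le0$ (resp., $\ge0$) there. Hence $u$ is the solution of \eqref{eq:N}.

For a unit vector $e$ we have $u((1-s)e,t)=(2s-s^2)^{3/2}$ for $s\in[0,1]$. Choosing $x=(1-s)e$ and $h=se$, we find, for every $t>0$,
\[
u(x+h,t)+u(x-h,t)-2u(x,t)=\big(8-4\sqrt2+o(1)\big)|h|^{\frac32}\quad\text{as }s\downarrow0.
\]
Since $8>4\sqrt2$, the estimate \eqref{eq:main} fails for every power larger than $\frac32$. \qed

\begin{remark}
Here linear semiconcavity is lost because of the potential, an effect studied for state constraints in \cite{Han}. The example in \cite[Section 5]{MN}, based on shortest paths around a disk, takes more work but shows in addition that the curvature of $\pl\Omega$ alone can cause the same loss.
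\end{remark}

\begin{thebibliography}{99}

\bibitem{CCC2} P. Cannarsa, R. Capuani, P. Cardaliaguet, \emph{$C^{1,1}$-smoothness of constrained solutions in the calculus of variations with application to mean field games}, Math. Eng. 1 (2018), 174--203.

\bibitem{CCC1} P. Cannarsa, R. Capuani, P. Cardaliaguet, \emph{Mean field games with state constraints: from mild to pointwise solutions of the PDE system}, Calc. Var. Partial Differential Equations 60 (2021), no. 3; arXiv:1812.11374.

\bibitem{CC} P. Cannarsa, W. Cheng, \emph{Generalized characteristics and Lax--Oleinik operators: global theory}, Calc. Var. Partial Differential Equations 56 (2017), 125.

\bibitem{CCMW} P. Cannarsa, W. Cheng, C. Mendico, K. Wang, \emph{Weak KAM approach to first-order mean field games with state constraints}, J. Dynam. Differential Equations 35 (2023), 1885--1916.

\bibitem{CS} P. Cannarsa, C. Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, Boston, 2004.

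\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Han} Y. Han, \emph{Global semiconcavity of solutions to first-order Hamilton--Jacobi equations with state constraints}, Adv. Contin. Discrete Models (2025), 106.

\bibitem{I11} H. Ishii, \emph{Weak KAM aspects of convex Hamilton--Jacobi equations with Neumann type boundary conditions}, J. Math. Pures Appl. 95 (2011), 99--135.

\bibitem{I13} H. Ishii, \emph{A short introduction to viscosity solutions and the large time behavior of solutions of Hamilton--Jacobi equations}, in: Hamilton--Jacobi Equations: Approximations, Numerical Analysis and Applications, Lecture Notes in Math. 2074, Springer, 2013.

\bibitem{MN1} H. Mitake, P. Ni, \emph{Quantitative homogenization of convex Hamilton--Jacobi equations with Neumann type boundary conditions}, Calc. Var. Partial Differential Equations 65 (2026), 154.

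\bibitem{MN} H. Mitake, P. Ni, \emph{Optimal semiconcavity with fractional modulus for Hamilton--Jacobi equations with Neumann boundary conditions}, preprint (2026), arXiv:2605.23248.

\bibitem{S} C. Sinestrari, \emph{Semiconcavity of solutions of stationary Hamilton--Jacobi equations}, Nonlinear Anal. 24 (1995), 1321--1326.

\end{thebibliography}

\end{document}
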